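\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Emergent linear order in a constrained hypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study large 3-uniform hypergraphs with prescribed densities $e$ of
edges and $t$ of $K_4^-$, a triangle in the link of a vertex. This is a
direct lift of the edge/triangle model of Radin and Sadun. For $e=1/2$
and all $t$ in an interval just below the Erd\H os--R\'enyi value $1/8$,
we compute the entropy density exactly and prove that its global
maximizer is unique. The maximizer is not multipodal. A positive fraction
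of the vertices arrange themselves in a linear order and form a continuum
of distinct types, following a noisy version of R\"odl's
construction from extremal hypergraph theory. Thus the principle that
typical constrained networks are finite block models fails for
hypergraphs, with only two constraints and in the interior of the phase
space. We also obtain a phase transition at $t=1/8$.
\end{abstract}

\maketitle

\section{Introduction}

Radin and Sadun \cite{RS1} asked what most large graphs look like when
their edge and triangle densities are fixed. Using the large deviation
principle of \cite{CV}, they reduced the question to maximizing an entropy
over graphons. The guiding conjecture since then \cite{RRS} has been that
the maximizers are \emph{multipodal}: the vertices fall into finitely
many classes, and vertices in one class are statistically alike. This is
known for edge/star constraints \cite{KRRS1}. In the edge/triangle model
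it is known on the segment $e=1/2$, $t\le1/8$ \cite{RS2}, near that
segment \cite{NRS}, just above the Erd\H os--R\'enyi curve \cite{KRRS2},
and near most of the boundary of the phase space \cite{RS3}. General versions are
stated in the preprints \cite{ARW1} and \cite{ARW2}, the latter for
hypergraph kernels that depend on vertex variables only. The published
exceptions known to us come from finitely forcible graphons
\cite{LS, KRRS1}, where the constraints leave entropy nothing to choose.

Much less is known about hypergraphs. Lubetzky and Zhao \cite{LZ} treated
large deviations for linear subhypergraphs, and Cook, Dembo and Pham
\cite{CDP} reduced tail probabilities for general subhypergraphs to
variational problems. Some of these have been solved asymptotically for
sparse upper tails \cite{LiZ}. Here we solve a dense problem exactly, in a
regime of broken symmetry, and find that the answer is not multipodal.

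A \emph{3-graph} $G$ is a set of triples, called edges, of a labelled
vertex set. The density $t(J,G)$ of a 3-graph $J$ is the probability that a
random injection $V(J)\to V(G)$ takes edges to edges. Let $e(G)$ be the
density of a single edge and $t(G)$ the density of
\[
K_4^-=\{xyz,\ xzw,\ xwy\}.
\]
The link of a vertex $x$ is the graph of pairs that form an edge with $x$,
so $e(G)$ and $t(G)$ are the average edge and triangle densities of the
links. Let $Z^{n,\delta}_{e,t}$ count the 3-graphs on $n$ vertices with
$|e(G)-e|<\delta$ and $|t(G)-t|<\delta$, and define the entropy density
\begin{equation}\label{sdef}
s(e,t)=\lim_{\delta\to0^+}\limsup_{n\to\infty}\binom n3^{-1}\ln Z^{n,\delta}_{e,t}.
\end{equation}
Its largest value is $\ln 2$, at $(1/2,1/8)$.

Our main result, Theorem \ref{main}, determines $s(1/2,t)$ and the typical
3-graph for all $t$ in an interval $(t_1,1/8)$. That 3-graph is built as
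follows. Order the vertices, and call those in a short initial segment
\emph{hubs}. Give every pair of vertices an independent random sign. A
triple containing no hub is an edge with probability $1/2$. A triple
$x<y<z$ in which $x$ is a hub is an edge with probability $(1+m_x)/2$ if
the pairs $xy$ and $xz$ have different signs, and $(1-m_x)/2$ otherwise.
Here $m_x$ is close to $0.948$ and is an explicit, strictly decreasing
function of the position of $x$. The position of a hub can be read off
from the triangle density of its link, so there is a continuum of vertex
types.

If every vertex is a hub and $m_x=1$, this is R\"odl's construction
\cite{Ro}, which was recently shown to attain the uniform Tur\'an density
of the tetrahedron \cite{KKL}. In our problem nothing is forbidden, and
the order is selected by entropy.

Sections 2 and 3 set up the variational problem, Section 4 states the
solution, and Sections 5 and 6 prove it.

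\section{Hypergraphons}

A \emph{hypergraphon} is a measurable function
$W(x,y,z,u_{xy},u_{xz},u_{yz})$ from $[0,1]^6$ to $[0,1]$ that is invariant
under permutations of $x,y,z$, acting also on the subscripts. To sample a
3-graph on $\ell$ vertices from $W$, attach independent uniform variables to
all vertices and all unordered pairs. Then include each triple
independently, with probability given by $W$ at its six variables. Let
$\mathbb P_\ell(W)$ be the law of this sample, and let $t(J,W)$ be the
probability that a sample on $V(J)$ contains $J$. This defines $e(W)$
and $t(W)$.

Two hypergraphons are \emph{equivalent} if all their densities agree.
Convergence, of hypergraphons or of 3-graphs of growing size, means
convergence of all densities. Equivalently, it means convergence of the laws
of $\ell$-vertex samples for every $\ell$. We use the theorem of Elek and
Szegedy \cite{ES}; see also \cite{Zh}. It says that every sequence of 3-graphs of
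growing size has a subsequence converging to a hypergraphon, and that the
samples of $W$ converge to $W$ in probability. It follows that the space of
equivalence classes is compact.

Call $W$ \emph{$M$-podal} if $[0,1]$ splits into $M$ classes such that the
law of a sample, given its vertex variables, depends only on their
classes. This puts no restriction on the dependence on pair variables.
We call $W$ multipodal if it is equivalent to an $M$-podal hypergraphon for
some finite $M$.

We will suppress the pair variables. \emph{A function of several vertices
may depend on the pair variables among them, and $\int dz$ integrates
over $z$ and all pair variables involving $z$.} In the same way, when
$x$ is fixed, a function or set of $y$ means a function or set of
$(y,u_{xy})$. Norms and inner products are those of $L^2$. For a symmetric
$f$ we write $f_x=f(x,\cdot,\cdot)$ and $f_{xy}=f(x,y,\cdot)$. After
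averaging over $u_{yz}$, the link $f_x$ is the kernel of a self-adjoint
operator with Hilbert--Schmidt norm at most $\|f_x\|$, and
\[
\tr f_x^3=\int f(x,y,z)f(x,z,w)f(x,w,y)\,dy\,dz\,dw .
\]

Let $\tau_W(x)=\tr W_x^3$ be the triangle density of the link of $x$. The
moments of $\tau_W$ are the densities of copies of $K_4^-$ glued at $x$.
So the law of $\tau_W$ is a weakly continuous function of the class of
$W$. If $W$ is $M$-podal, this law is supported on at most $M$ points.

\section{A variational formula for the entropy density}

Put $f=2W-1$ and
\[
I(u)=\tfrac12\big[(1+u)\ln(1+u)+(1-u)\ln(1-u)\big]
=\sum_{i\ge1}\frac{u^{2i}}{2i(2i-1)} .
\]
Then $I'=\artanh$ and $I''(u)=1/(1-u^2)$. The entropy of $W$ is
$S(W)=\ln2-\int I(f)$. The next theorem is the analogue of
\cite[Theorem 3.1]{RS1}. We include a short proof, which adapts the
entropy argument used for graphs in \cite{HJS}.

\begin{thm}\label{var}
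$S$ is an upper semicontinuous function of the class of $W$. For every
attainable $(e,t)$,
\[
s(e,t)=\max\{S(W): e(W)=e,\ t(W)=t\},
\]
and the same holds with $\liminf$ in \eqref{sdef}. If the maximizer $W$
is unique up to equivalence, then for every $J$, every $\eta>0$ and all small
$\delta$, only a fraction $\exp(-\Omega(n^3))$ of the 3-graphs counted by
$Z^{n,\delta}_{e,t}$ have $|t(J,G)-t(J,W)|\ge\eta$.
\end{thm}

\begin{proof}
Let $S_\ell(W)$ be the Shannon entropy of $\mathbb P_\ell(W)$ divided by
$\binom\ell3$. Conditioning on all vertex and pair variables gives
$S_\ell\ge S$. Conditioning on those variables rounded to a grid of mesh
$1/M$ gives
\[
\tbinom\ell3S_\ell(W)\le\big(\ell+\tbinom\ell2\big)\ln M+\tbinom\ell3S(W^M),
\]
where $W^M$ is the average of $W$ over grid cells. Since
$S(W^M)\to S(W)$, we get $S=\inf_\ell S_\ell$, an infimum of continuous
functions.

Suppose $W$ has densities $(e,t)$. Its $n$-vertex sample is counted by
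$Z^{n,\delta}_{e,t}$ with probability $1-o(1)$, so its entropy is at most
$\ln Z^{n,\delta}_{e,t}+o(n^3)$. That entropy is at least
$\binom n3S(W)$, which proves the lower bound.

For the upper bound, let $\mathcal A_n$ be sets of $n$-vertex 3-graphs
whose limit points all lie in a closed set $\mathcal C$, and let
$\eta>0$. For each $W\in\mathcal C$ choose $\ell$, and a convex open
neighborhood of $\mathbb P_\ell(W)$, on which entropy is less than
$\binom\ell3(S(W)+\eta)$. Let $G$ be uniform among the $n$-vertex 3-graphs
whose $\ell$-vertex sample law lies in this neighborhood. By symmetry and
convexity, the restriction of $G$ to any fixed $\ell$ vertices has its law in the
neighborhood. Shearer's inequality \cite{CGFS} then bounds the entropy of
$G$ by $\binom n3(S(W)+\eta)$. By compactness, finitely many such families
cover $\mathcal A_n$ for large $n$. Hence
$\limsup\binom n3^{-1}\ln|\mathcal A_n|\le\max_{\mathcal C}S$.

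Apply this to the 3-graphs counted by $Z^{n,\delta}_{e,t}$, and then to
those among them with an atypical density of $J$. Letting $\delta\to0$ and using
semicontinuity gives the remaining claims.
\end{proof}

\section{The ordered maximizers}

Write $d(x,y)=\int f(x,y,z)\,dz$ and $K(f)=\int\tr f_x^3\,dx$. Expanding
$W=(1+f)/2$ gives
\begin{equation}\label{et}
2e(W)=1+\int f,\qquad 8t(W)=1+3\int f+3\|d\|^2+K(f).
\end{equation}

The power series of $I$ shows that $3I(u)/u^3$ is strictly convex on
$(0,1)$. Let $\lambda_c$ be its minimum, attained at $u=m$. Put $L=I'(m)$
and $k=L/m$. Then $L=\lambda_cm^2$, $k=\lambda_cm$ and $I(m)=Lm/3$.
Equivalently, $L$ is the positive root of $3\ln\cosh L=2L\tanh L$. Numerically,
\[
L\approx1.81224,\quad m\approx0.94806,\quad k\approx1.91153,\quad
\lambda_c\approx2.01625 .
\]
Since $I'(u)/u$ increases on $(0,1)$,
\begin{equation}\label{well}
\tfrac k2u^2-I(u)\le P_0:=\tfrac16Lm\approx0.28635,
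\quad\text{with equality only at }u=\pm m.
\end{equation}
Since $I''(m)>2\lambda_cm$, the equation $I'(\mu)=\kappa\mu^2$ has an
analytic, increasing solution $\mu(\kappa)$ for $\kappa$ near $\lambda_c$,
with $\mu(\lambda_c)=m$.

Let $\lambda$ be slightly larger than $\lambda_c$, and let
$\sigma_{xy}=\operatorname{sign}(u_{xy}-\frac12)$. Define
$W_\lambda=(1+f_\lambda)/2$ by setting, for $x<y,z$,
\begin{equation}\label{flambda}
f_\lambda(x,y,z)=
\begin{cases}
-\mu\big(\lambda(1-x)\big)\,\sigma_{xy}\sigma_{xz}&\text{if }x<1-\lambda_c/\lambda,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
For this function $d=0$. In $\tr(f_\lambda)_x^3$ the signs cancel when $x$
is the smallest of the four vertices, and otherwise some sign occurs
exactly once and averages to zero. Therefore
\begin{equation}\label{tau}
\tau_{W_\lambda}(x)=\tfrac18-\tfrac18(1-x)^3\mu\big(\lambda(1-x)\big)^3
\quad\text{for }x<1-\lambda_c/\lambda,
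\end{equation}
and $\tau_{W_\lambda}(x)=1/8$ for larger $x$. So $W_\lambda$ has edge
density $1/2$, and its $K_4^-$ density is
\[
t_\lambda=\frac18-\frac18\int_{\lambda_c/\lambda}^1q^3\mu(\lambda q)^3\,dq .
\]
This decreases continuously and strictly from $1/8$ as $\lambda$
increases from $\lambda_c$.

\begin{thm}\label{main}
There is $\lambda_1>\lambda_c$ such that for every
$\lambda\in(\lambda_c,\lambda_1)$, the hypergraphon $W_\lambda$ is, up to
equivalence, the only maximizer of $S$ subject to $e(W)=1/2$ and
$t(W)=t_\lambda$. In particular
\begin{equation}\label{formula}
s(1/2,t_\lambda)=\ln2-3\int_{\lambda_c/\lambda}^1q^2I\big(\mu(\lambda q)\big)\,dq .
\end{equation}
\end{thm}

The structure appears in three stages, at successive orders in the
fraction $\eps$ of hubs. At order $\eps$, each hub lowers $t$ by making its
link nearly bipartite. At order $\eps^2$, different hubs prefer independent
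bipartitions, and the triples containing two hubs follow just one of them.
This defines a tournament on the hubs. At order $\eps^3$, the tournament
prefers to be transitive. The next section treats the second stage.
Section 6 shows that all error terms are dominated by the cost of
departing from \eqref{flambda}, which is why the solution is exact.

\section{Maximizing over a pair of hubs}

Let $\zeta,\zeta'$ be $\pm1$-valued functions on a probability space, let
$c=\ip{\zeta}{\zeta'}$, and let $\omega$ take values in $[-1,1]$. In the
application $\zeta,\zeta'$ are the bipartitions of two hubs $x,y$, and
$\omega=f_{xy}$. Define
\begin{equation}\label{P}
P=-\int I(\omega)+\frac k2\big(\ip\omega\zeta^2+\ip\omega{\zeta'}^2\big)
-Lc\ip\omega{\zeta\zeta'}-2\Big(\int\omega\Big)^2-1.4\,c^2 .
\end{equation}

\begin{lem}\label{pair}
For every $\rho>0$ there is $\delta>0$ with the following property. If
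$|\int\zeta|,|\int\zeta'|\le\delta$ and $P\ge P_0-\delta$, then $|c|\le\rho$
and $\omega$ is within $\rho$ in $L^2$ of one of $\pm m\zeta,\pm m\zeta'$.
\end{lem}

\begin{proof}
Replace $\omega$ by its average $\bar\omega$ over the four cells determined
by $\zeta,\zeta'$. Since $I''\ge1$, this raises $P$ by at least
$\|\omega-\bar\omega\|^2/2$. The masses of the cells and the values of
$\bar\omega$ range over a compact set. So it suffices to take
$\int\zeta=\int\zeta'=0$ and $\omega=\bar\omega$, and to prove that
$P\le P_0$, with equality only if $c=0$ and
$\omega\in\{\pm m\zeta,\pm m\zeta'\}$. Changing the sign of $\zeta'$ if
necessary, we assume $c\ge0$.

Write $\omega=u_0+u_1\zeta$ on $\{\zeta=\zeta'\}$ and $\omega=v_0+v_1\zeta$
on the complement. These sets have masses $(1+c)/2$ and $(1-c)/2$, and
\[
\ip\omega\zeta^2+\ip\omega{\zeta'}^2=\tfrac12(1+c)^2u_1^2+\tfrac12(1-c)^2v_1^2 .
\]
If $c=0$, this is at most $\|\omega\|^2$, with equality only if
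$u_0=v_0=0$, and \eqref{well} gives the claim.

Now let $c>0$. For $\kappa\ge0$ define
\[
R(\kappa,\eta)=\max_{u_0,u_1}\Big[\frac\kappa2u_1^2+\eta u_0
-\frac{I(u_1+u_0)+I(u_1-u_0)}2\Big].
\]
This is convex in $(\kappa,\eta)$ and even in $\eta$. For any real $j$ we
have $-2(\int\omega)^2\le j^2/8-j\int\omega$. Hence
\begin{equation}\label{Bound}
P\le\frac{1+c}2R_++\frac{1-c}2R_-+\frac{j^2}8-1.4\,c^2,\qquad
R_\pm=R\big(k(1\pm c),\,Lc\pm j\big).
\end{equation}
We show that $j$ can be chosen to make the right side less than $P_0$.

We have $R(0,\eta)=\ln\cosh\eta$. For $\kappa>0$, writing
$\kappa u_1^2/2=\max_z(zu_1-z^2/2\kappa)$ gives $R=\max_{z\ge0}V(z)$, where
\[
V(z)=\frac12\ln\frac{\cosh2z+C}2-\frac{z^2}{2\kappa},\qquad C=\cosh2\eta .
\]
A maximizing $z$ gives the maximizer $u_1\pm u_0=\tanh(z\pm\eta)$. Here
$V'=v-z/\kappa$, with $v(z)=\sinh2z/(\cosh2z+C)$. The function $v$ increases
from $v(0)=0$, and $v''$ has the sign of $C^2-2-C\cosh2z$. Thus $v$ is first
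convex and then concave, and is concave throughout if $C\le2$. It follows that
$\{z>0:V'(z)>0\}$ is an interval. If $z_*$ is its right endpoint, or $0$
when it is empty, then $R=\max(V(0),V(z_*))$.

\emph{The range $0<c\le0.1$.} Take $j=0$. For both signs $V(0)<0.02$,
while $R_\pm\ge0.45\,km^2-I(m)>0.19$. So the maximum is at $z_*$. Since
$V'$ increases with $\kappa$ and decreases with $|\eta|$, one evaluation in
each case shows that $z_*>1.8$ for $R_+$ and $z_*>1.56$ for $R_-$. The
values $u_1\pm u_0$ therefore exceed $0.92$ and $0.88$ respectively.
Taylor's formula and the convexity of $I''$ give
\[
I(u)-I(m)-L(u-m)\ge\tfrac12I''\Big(\frac{2m+u}3\Big)(u-m)^2\ge\gamma_\pm(u-m)^2
\]
at these values, with $\gamma_+=4.2$ and $\gamma_-=3.4$. Completing the
squares in $u_1-m$ and $u_0$, we obtain
\[
R_\pm\le P_0\pm\frac{Lm}2c+L^2c^2\Big[\frac1{4\gamma_\pm-2k(1\pm c)}+\frac1{4\gamma_\pm}\Big].
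\]
The last term is at most $0.46\,c^2$ for $R_+$ and $0.58\,c^2$ for $R_-$.
Since $Lm/2<0.86$, \eqref{Bound} gives
$P\le P_0+(0.86+0.52-1.4)c^2<P_0$.

\emph{The range $0.1\le c\le1$.} We use seven values of $c$ and interpolate.
\[
\begin{array}{cc|cc|cc|r}
c&j&z&R_+\le&z&R_-\le&\text{bound \eqref{Bound}}\\ \hline
0.1&0&2.03&0.376&1.57&0.206&0.2855\\
0.2&0.1&2.22&0.470&1.29&0.136&0.2817\\
0.3&0.2&2.39&0.567&0.91&0.087&0.2780\\
0.4&0.3&2.55&0.666&0&0.088&0.2799\\
0.5&0.4&2.70&0.766&0&0.124&0.2755\\
0.6&0.3&2.92&0.857&0&0.283&0.2495\\
1&0&3.74&1.229&0&1.146&-0.1710
\end{array}
\]
For each nonzero $z$ listed, $V'(z-0.01)>0>V'(z+0.01)$, so
$|z-z_*|<0.01$. Since $V''\ge-1/\kappa>-1$ in these cases,
$R\le\max(V(0),V(z)+10^{-4})$, which gives the entry. Where $z=0$ is
listed, $R=\ln\cosh\eta$. For $c\ge0.5$ this is because $\kappa<1$ and
$v(z)\le\tanh z$. For $c=0.4$ it is because $C<2$ and
$v'(0)<0.85<1/\kappa$.

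Between consecutive values $c_1<c_2$ let $j$ vary linearly. By convexity,
$R_\pm$ lie below the linear interpolants of the tabulated bounds, whose
slopes we call $s_\pm$. Substituting these into \eqref{Bound} gives a
quadratic in $c$. It exceeds the linear interpolant of the last column by at
most $\alpha(c-c_1)(c_2-c)$, where $\alpha=1.4-(s_+-s_-)/2$. On the first
interval $\alpha=0.58$, which gives $P<0.2857$. On the next four
$\alpha\le1.74$, which gives $P\le0.2817+1.74/400<0.2861$. On the last,
$\alpha<2.02$ and the interpolant has slope less than $-1$, which gives
$P\le0.2495$. Each of these bounds is less than $P_0$.
\end{proof}

\section{Maximizing near the Erd\H os--R\'enyi point}

In view of \eqref{et}, we consider
\[
F_\lambda(f)=-\int I(f)-\lambda\big(3\|d\|^2+K(f)\big).
\]
Put $\phi(\kappa)=\kappa\mu(\kappa)^3-3I(\mu(\kappa))$ and
$\psi(q)=q^2\phi(\lambda q)$. Then $\phi(\lambda_c)=0$, $\phi'=\mu^3$ and
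$\phi''>0$. So for $(\lambda,q)$ near $(\lambda_c,1)$, the function $\psi(q)$ has the
sign of $q-\lambda_c/\lambda$, and $\psi''>2$. By \eqref{flambda} and \eqref{tau},
\[
F_\lambda(f_\lambda)=\int_{\lambda_c/\lambda}^1\psi(q)\,dq .
\]

\begin{thm}\label{local}
There are $r>0$ and $\lambda_1>\lambda_c$ such that, for
$\lambda_c<\lambda<\lambda_1$, the function $f_\lambda$ is up to equivalence the
only maximizer of $F_\lambda$ on $\{f:\int I(f)\le r\}$.
\end{thm}

This implies Theorem \ref{main}. Indeed, suppose $W$ has densities
$(1/2,t_\lambda)$ and $S(W)\ge S(W_\lambda)$. Then $\int I(f)\le r$, and
$F_\lambda(f)\ge F_\lambda(f_\lambda)$ by \eqref{et}. So $W$ is equivalent to
$W_\lambda$.

\begin{proof}[Proof of Theorem \ref{local}]
Take $r$ small, and then $\lambda-\lambda_c$ so small that
$\int I(f_\lambda)\le r$. By compactness and semicontinuity a maximizer $f$
exists. Below, $o(1)$ denotes a quantity that tends to zero with $r$ and
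$\lambda-\lambda_c$, uniformly in $f$ and in almost all values of any free
variables. For instance $\|f\|^2\le2r=o(1)$. We fix $\rho=10^{-3}$, and
write $\delta$ for small positive absolute constants.

\medskip\noindent\emph{Step 1. Hubs.}
We use the analogue of the `worth' of a vertex from \cite{RS3}. Setting
$f$ to zero on all triples that meet a vertex set $A$ does not increase
$\int I(f)$. It lowers $F_\lambda$ by $\int_A\mathcal V(x)\,dx+O(|A|^2)$, where
\begin{multline*}
\mathcal V(x)=-3\int I(f_x)-\lambda\tr f_x^3-6\lambda\|d(x,\cdot)\|^2
-6\lambda\ip{f_x}d\\
-3\lambda\int f(y,x,z)f(y,z,w)f(y,w,x)\,dy\,dz\,dw .
\end{multline*}
Hence $\mathcal V\ge0$ almost everywhere. The last two terms are
$O(\|f\|)=o(1)$.

Let $\nu=\|f_x\|$. As in \cite{RS2}, we have $-\tr f_x^3\le\nu^3$, and
$\int I(f_x)\ge I(\nu)$ because $I(\sqrt{u})$ is convex. Also
$\lambda_c\nu^3\le3I(\nu)$, with equality only at $\nu=0$ and $\nu=m$. Since
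$\mathcal V(x)\ge0$, these three inequalities are equalities up to $o(1)$,
and $\|d(x,\cdot)\|=o(1)$. In particular, either $\nu=o(1)$ or $\nu=m+o(1)$. Let
$H=\{x:\|f_x\|>1/2\}$ be the set of hubs and $B$ its complement. Then
$\eps:=|H|=o(1)$.

Let $x\in H$. Strong convexity of $I(\sqrt u)$ gives
$\|\,|f_x|-m\|=o(1)$. Near equality in $-\tr f_x^3\le\nu^3$ forces an
eigenvalue $-m+o(1)$, and its unit eigenfunction $v$ satisfies
$\|f_x+m\,v\otimes v\|=o(1)$. Together these give $\int|v|=1-o(1)$, so $v$
is close to its sign. Thus there is a $\pm1$-valued function $\zeta_x$ with
\begin{equation}\label{zeta}
\|f_x+m\,\zeta_x\otimes\zeta_x\|=o(1),\qquad\int\zeta_x=o(1).
\end{equation}
The second estimate follows from $\|d(x,\cdot)\|=o(1)$. Choosing $\zeta_x$ from a
countable dense family of sign functions makes it measurable in $x$.

\medskip\noindent\emph{Step 2. A tournament and a comparison function.}
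We define $\xi_x(y)\in\{0,\pm1\}$, and write $x\to y$ when
$\xi_x(y)\ne0$.
\begin{itemize}
\item If $x\in B$, then $\xi_x=0$.
\item If $x\in H$ and $y\in B$, choose $\xi_x(y)=\pm1$ so that
$\xi_x(y)\ip{f_{xy}}{\zeta_x}\le0$.
\item For an unordered pair in $H$, choose one of the four functions
$\pm m\zeta_x,\pm m\zeta_y$ that is nearest to $f_{xy}$. Name the two vertices so
that it is $-m\sigma\zeta_x$ with $\sigma=\pm1$, and set $\xi_x(y)=\sigma$
and $\xi_y(x)=0$.
\end{itemize}
The arrows form a tournament on $H$, and $\xi_x(y)\xi_y(x)=0$ always. By
\eqref{zeta}, $\|\xi_x-\zeta_x\|=o(1)$ for $x\in H$.

For $x\in H$ let $q_x=\int\xi_x^2\in[1-\eps,1]$ and
$m_x=\mu(\lambda q_x)=m+o(1)$. On $B$ put $m_x=m$. Define
\[
g(x,y,z)=-m_x\xi_x(y)\xi_x(z)-m_y\xi_y(z)\xi_y(x)-m_z\xi_z(x)\xi_z(y).
\]
At most one of the three terms is nonzero, and we call its vertex the
\emph{owner} of the triple. Let $h=f-g$. Then $\|h_x\|=o(1)$ for almost every
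$x$. We also need
\begin{gather*}
c(x,y)=\ip{\xi_x}{\xi_y},\qquad \beta_x=\int\xi_x,\qquad
\Gamma(y,z)=\int m_w\xi_w(y)\xi_w(z)\,dw,\\
a(x,y)=\ip{h_{xy}}{\xi_x},\qquad b(x,y)=\ip{h_{xy}}{\xi_x\xi_y},\qquad
d_h(x,y)=\int h_{xy}.
\end{gather*}
Let $\Delta$ be the measure of the ordered triples with $x\to y\to z\to x$, and put
\[
N=\|h\|^2+\|c\|^2+\|\beta\|^2+\Delta .
\]
We will prove that $N=0$. We write $o(N)$ for $o(1)\cdot N$.

For bounded $\chi$, expanding the square gives
\begin{equation}\label{gram}
\iint\Big(\int\chi(w)\xi_w(y)\xi_w(z)\,dw\Big)^2dy\,dz
=\iint\chi(w)\chi(w')c(w,w')^2\,dw\,dw' .
\end{equation}
In particular $\|\Gamma\|^2=(m^2+o(1))\|c\|^2$. Also $|\Gamma|\le\eps$, and
\begin{equation}\label{d}
d(x,y)=d_h(x,y)-\Gamma(x,y)-m_x\beta_x\xi_x(y)-m_y\beta_y\xi_y(x).
\end{equation}

\medskip\noindent\emph{Step 3. Expansion about $g$.}
Regard $K$ as a symmetric trilinear form, so that
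$K(f)=K(g)+3K(g,g,h)+3K(g,h,h)+K(h)$. First,
$|K(h)|\le\int\|h_x\|^3dx=o(N)$.

In $K(g,h,h)=\int g(x,y,z)h(x,z,w)h(x,w,y)$, the owner $x$ contributes
$-\iint m_xa(x,w)^2$. An owner $y$ or $z$ must lie in $H$, so by
Cauchy--Schwarz it contributes at most $\sqrt\eps\,\|h\|^2$ in absolute value. Thus
\begin{equation}\label{ghh}
K(g,h,h)=-m\|a\|^2+o(N).
\end{equation}

Next, $K(g,g,h)$ is the integral of $h(x,y,z)$ against
$\int g(x,y,w)g(x,z,w)\,dw$. We split the latter according to the owners of
its two triples. The cases $(x,w)$ and $(w,x)$ vanish. The others are
\[
\begin{array}{ll}
(x,x):&m_x^2q_x\,\xi_x(y)\xi_x(z),\\[2pt]
(y,x):&m_xm_y\,\xi_y(x)\xi_x(z)\,c(x,y),\\[2pt]
(y,z):&m_ym_z\,\xi_y(x)\xi_z(x)\,c(y,z),\\[2pt]
(y,w):&m_y\xi_y(x)\int m_w\xi_y(w)\,\xi_w(x)\xi_w(z)\,dw,\\[2pt]
(w,w):&\int m_w^2\xi_w(x)^2\,\xi_w(y)\xi_w(z)\,dw,
\end{array}
\]
together with $(x,z)$ and $(w,z)$, which are the mirror images of $(y,x)$ and
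$(y,w)$. The term $(y,w)$ is supported on $y\in H$, so by \eqref{gram} its
norm is at most $\sqrt\eps\,\|c\|$. In the term $(w,w)$, the factor
$\xi_w(x)^2$ equals $1$ for $w\in H$ and $x\in B$. So by \eqref{gram} this term is
within $o(1)\|c\|$ of $m\Gamma(y,z)$ in norm. Therefore
\begin{multline}\label{ggh}
K(g,g,h)=\int_{x\in H} m_x^2q_x\xi_x(y)\xi_x(z)h(x,y,z)
+2m^2\iint\xi_y(x)c(x,y)a(x,y)\\
+m^2\ip cb+m\ip\Gamma{d_h}+o(N).
\end{multline}

Finally we split $K(g)$ according to the owners of $xyz$, $xzw$ and $xwy$.
\begin{itemize}
\item If $x$ owns all three, we get $-\int_Hm_x^3q_x^3$. It cannot own
exactly two.
\item If $x$ owns only $xyz$, then $w$ owns the other two. The three cases of
this kind give $-3\iint m_xm_w^2\xi_w(x)^2c(x,w)^2$. This equals
$-\frac32m^3\|c\|^2+o(N)$, because $\xi_w(x)^2+\xi_x(w)^2=1$ on $H^2$.
\item Suppose $y$ owns two triples and $z$ owns the third. We get
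\[
-\iint m_y^2m_z\,\xi_y(z)\,c(y,z)\Big(\int\xi_y(x)^2\xi_z(x)\,dx\Big)dy\,dz .
\]
The inner integral differs from $\beta_z$ by at most the measure of the
$x\in H$ with $z\to x\to y$. So this term, and each of the five like it,
is $O\big(\sqrt\eps\,\|c\|(\|\beta\|+\sqrt\Delta)\big)=o(N)$.
\item If $y,z,w$ own one triple each, they form a cyclic triangle. These
terms are $O(\sqrt\Delta\,\|T\|)$, where
$T(y,z,w)=\int\xi_y\xi_z\xi_w$. By \eqref{gram},
\[
\|T\|^2=\iint\Big(\int\xi_y(x)\xi_y(x')\,dy\Big)^3dx\,dx'\le\eps\|c\|^2,
\]
so they are $o(N)$.
\end{itemize}

For the entropy, write $I(f)=I(g)+I'(g)h+D_0$, where $D_0\ge h^2/2$. We
have $\int I(g)=3\int_Hq_x^2I(m_x)$. Since $I'(m_x)=\lambda q_xm_x^2$, the
contribution of $I'(g)h$ to $F_\lambda$ exactly cancels that of the first
term of \eqref{ggh}. Collecting everything,
\begin{multline}\label{expand}
F_\lambda(f)=\int_H\psi(q_x)\,dx-\int D_0-3\lambda\|d\|^2-3\lambda m\ip\Gamma{d_h}
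+3k\|a\|^2\\
+\tfrac32Lm\|c\|^2-6L\iint\xi_y(x)c(x,y)a(x,y)-3L\ip cb+o(N).
\end{multline}

\medskip\noindent\emph{Step 4. The cost of correlated bipartitions.}
Let $\theta=0.57$ and $d'=d+\theta\Gamma$. The function
$\int\Gamma(x,y)\xi_x(y)\,dy=\int m_w\xi_w(x)c(w,x)\,dw$ has norm at most
$\sqrt\eps\,\|c\|$. So \eqref{d} gives
$\ip\Gamma d=\ip\Gamma{d_h}-\|\Gamma\|^2+o(N)$, and hence
\[
-3\lambda\|d\|^2-3\lambda m\ip\Gamma{d_h}
=-3\lambda\|d'\|^2-3\lambda(2\theta-\theta^2)\|\Gamma\|^2+\ip Xh+o(N),
\]
where $X=\lambda(2\theta-m)\big[\Gamma(x,y)+\Gamma(y,z)+\Gamma(z,x)\big]$.
Since $\int\Gamma(x,y)\,dy=\int m_w\beta_w\xi_w(x)\,dw$ is bounded by
$\sqrt\eps\,\|\beta\|$, we have
\[
\|X\|^2=3\lambda^2(2\theta-m)^2\|\Gamma\|^2+o(N).
\]
Also $|X|\le2\eps$. Therefore $Xh\le X^2/1.8+U(h)$, where
\[
U(v)=\max_{|j|\le2\eps}\big(jv-j^2/1.8\big).
\]
The function $U$ is even, $0\le U(v)\le\min(0.45\,v^2,\,2\eps|v|)$, and
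$U'$ is $0.9$-Lipschitz. Since
\[
m^2\big[\lambda_c(2\theta-\theta^2)-\lambda_c^2(2\theta-m)^2/1.8\big]\approx1.4024>1.4,
\]
we conclude that
\[
-3\lambda\|d\|^2-3\lambda m\ip\Gamma{d_h}\le-6\|d'\|^2-4.2\|c\|^2+\int U(h)+o(N).
\]

Put $D=D_0-U(h)$, so that $D\ge h^2/20$. For hubs $x\to y$ write
$\sigma=\xi_x(y)$, $a_1=a(x,y)$ and $a_2=a(y,x)$. Define a symmetric function
on $H^2$ by
\[
Y=\tfrac k2(a_1^2+a_2^2)-L\sigma ca_2-Lcb+\big(\tfrac12Lm-1.4\big)c^2-2d'^2 .
\]
Then \eqref{expand} gives
\begin{equation}\label{reduced}
F_\lambda(f)\le\int_H\psi(q_x)\,dx-\int D+\int_{H\times B}\big(3ka^2-6d'^2\big)
+3\int_{H^2}Y+o(N).
\end{equation}

On a triple owned by $x$ we have $D=\Phi_x(h\operatorname{sign}g)$, where
\[
\Phi_x(v)=I(m_x+v)-I(m_x)-I'(m_x)v-U(v).
\]
This function is convex and $\Phi_x(0)=\Phi_x'(0)=0$. Since $I''(m-5\rho)>9$,
\begin{equation}\label{near}
\Phi_x(v)\ge4v^2\qquad\text{for }|v|\le5\rho .
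\end{equation}
With $u=m_x+v$ we also have
$\Phi_x(v)-\frac k2v^2=P_0+I(u)-\frac k2u^2+o(1)$. So \eqref{well} and
\eqref{near} give
\begin{equation}\label{far}
(1-\delta)\Phi_x(v)\ge\tfrac k2v^2\qquad\text{whenever }-\tfrac12\le m_x+v\le 1 .
\end{equation}

\medskip\noindent\emph{Step 5. Pairs containing one hub.}
We claim that
\begin{equation}\label{one}
k\int_{H\times B}a^2\le(1-\delta)\int_{H\times B\times B}D+o(N).
\end{equation}
Fix $x\in H$ and let $A=\{y\in B:|a(x,y)|\le\rho\}$. Since
$\|h_x\|=o(1)$, we have $|A|=1-o(1)$. For $y\in B$ let
\[
v(y)=-\xi_x(y)\int_Ah(x,y,z)\xi_x(z)\,dz,\qquad E(y)=\int_AD(x,y,z)\,dz .
\]
By Cauchy--Schwarz, $\int_Ba(x,y)^2dy=\int_Bv^2+o(1)\|h_x\|^2$. By Jensen's
inequality, with the integrand extended by zero off $A$,
$E(y)\ge\Phi_x(v(y))$.

If $y\in A$, then \eqref{near} gives $kv^2\le(1-\delta)E$. For every $y\in B$,
the choice of the sign $\xi_x(y)$ gives
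\[
m_x+v(y)=-\xi_x(y)\ip{f_{xy}}{\zeta_x}+o(1)\ge-o(1),
\]
so \eqref{far} gives $kv^2\le2(1-\delta)E$. Since $D$ is symmetric and
nonnegative,
\[
\int_AE+2\int_{B\setminus A}E\le\int_{B\times B}D(x,y,z)\,dy\,dz .
\]
Integrating over $x$ proves \eqref{one}.

\medskip\noindent\emph{Step 6. Pairs of hubs.}
We claim that
\begin{equation}\label{two}
\int_{H^2}Y\le(1-\delta)\int_{H\times H\times B}D-\delta\|c\|^2+o(N).
\end{equation}
Restrict the integrals defining $a_1,a_2,b$ to $z\in B$. This changes each
of them by at most $\eps$ pointwise and by at most $\sqrt\eps\,\|h\|$ in norm, so it
changes $\int_{H^2}Y$ by $o(N)$. Fix hubs $x\to y$ and let
$E=\int_BD(x,y,z)\,dz$. It suffices to prove that
$Y\le(1-\delta)E-\delta c^2$.

Suppose first that $|c|\le2\rho$ and $\|h_{xy}\|\le2\rho$. The four cells
into which $\xi_x,\xi_y$ divide $B$ have measure at least $1/5$, and $g_{xy}$
is constant on each. Let $\bar h$ be the average of $h_{xy}$ over these
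cells. Then $|\bar h|\le5\rho$, so Jensen's inequality and \eqref{near}
give $E\ge4\|\bar h\|^2$. The Gram matrix of $\xi_x,\xi_y,\xi_x\xi_y$ on
$B$ has norm at most $1+2\rho+o(1)$. Hence
$(1-\delta)E\ge3.9(a_1^2+a_2^2+b^2)$. Completing squares,
\[
Y-(1-\delta)E\le\Big[\frac{Lm}2-1.4+\frac{L^2}{15.6-2k}+\frac{L^2}{15.6}\Big]c^2
\le-0.05\,c^2 .
\]

In the remaining case we apply Lemma \ref{pair} to $\zeta_x,\zeta_y$ and
$\omega=f_{xy}$. By construction $-m\sigma\zeta_x$ is the nearest of the
four candidates to $\omega$, and it is within $o(1)$ of $g_{xy}$. Also
$\ip{\zeta_x}{\zeta_y}=c+o(1)$. So the conclusion of the lemma fails, and
therefore $P\le P_0-\delta_1$ for an absolute constant $\delta_1>0$. Up to errors $o(1)$,
\begin{gather*}
\ip\omega{\zeta_x}=a_1-m\sigma,\qquad\ip\omega{\zeta_y}=a_2-m\sigma c,\qquad
\ip\omega{\zeta_x\zeta_y}=b,\\
\int\omega=d',\qquad\int I(\omega)=I(m)-L\sigma a_1+E .
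\end{gather*}
Substituting these in \eqref{P} gives $Y-E=P-P_0+o(1)\le-\delta_1/2$. Since $E$
and $c^2$ are bounded, the required inequality holds for small $\delta$.
This proves \eqref{two}.

\medskip\noindent\emph{Step 7. The order.}
By symmetry, the triples with exactly one hub contribute
$3\int_{H\times B\times B}D$ to $\int D$, and those with exactly two contribute
$3\int_{H\times H\times B}D$. By \eqref{d},
\[
\|\beta\|^2=O\Big(\int_{H\times B}d'^2+\|h\|^2+\|c\|^2\Big).
\]
So \eqref{reduced}, \eqref{one}, \eqref{two} and $D\ge h^2/20$ give
\begin{equation}\label{almost}
F_\lambda(f)\le\int_H\psi(q_x)\,dx-\delta\big(\|h\|^2+\|c\|^2+\|\beta\|^2\big)+o(N).
\end{equation}

Let $p_x=q_x-1+\eps$ be the outdegree of $x$ within $H$. For $A\subset H$ we
have $\int_Ap\ge|A|^2/2$, with equality when $A=H$. This is Landau's
condition on tournament scores \cite{La}. It says that $p$ is majorized by
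the identity function on $[0,\eps]$, so
$\int_H\chi(p_x)\,dx\le\int_0^\eps\chi$ for every convex $\chi$. For strictly
convex $\chi$, equality holds only if $p$ is uniformly distributed on
$[0,\eps]$. Every triple of hubs either has an owner or is cyclic, so
$3\int_Hp^2+2\Delta=\eps^3$. Taking $\chi(p)=\psi(1-\eps+p)-p^2$, we get
\[
\int_H\psi(q_x)\,dx\le\int_{1-\eps}^1\psi-\tfrac23\Delta
\le F_\lambda(f_\lambda)-\tfrac23\Delta .
\]
The second inequality is strict unless $\eps=1-\lambda_c/\lambda$.
Together with \eqref{almost}, this gives
$F_\lambda(f)\le F_\lambda(f_\lambda)-\delta N+o(N)$. Since $f$ is a
maximizer, it follows that $N=0$ and $\eps=1-\lambda_c/\lambda$, once $r$ and
$\lambda-\lambda_c$ are small enough.

It remains to identify $f$, which now equals $g$. Since $\Delta=0$, we have
$\int_Hp^2=\eps^3/3$, so $p$ is uniformly distributed. Each set
$A=\{x\in H:p_x<u\}$ then has $\int_Ap=|A|^2/2$, so almost no arrows lead from $A$ to
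$H\setminus A$. Thus for almost all pairs of hubs, $x\to y$ exactly when
$q_x>q_y$.

Let $\Xi$ be the operator whose kernel is the average of $\xi_x(y)$ over
$u_{xy}$. The kernel of $\Xi\,\Xi^*$ is $c=0$, so $\Xi=0$. Hence in a sample,
given the vertex variables, the signs on the arrows are independent and
uniform. Assign to each hub the position $1-q_x$, which is uniformly
distributed on $[0,\eps]$. The samples of $f$ are then exactly those
described by \eqref{flambda}.
\end{proof}

We now draw the consequences. Let $t_1=t_{\lambda_1}$.

\begin{cor}\label{notmulti}
Let $t_1<t<1/8$. Then $(1/2,t)$ is an interior point of the set of
attainable densities, and its entropy maximizer is not multipodal. For
every $M$, the point has a neighborhood in the $(e,t)$-plane in which no
entropy maximizer is $M$-podal.
\end{cor}

\begin{proof}
Write $t=t_\lambda$. By \eqref{tau}, $\tau_{W_\lambda}$ is strictly
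increasing on $[0,1-\lambda_c/\lambda)$. Its law therefore has a continuous
part, and $W_\lambda$ is not multipodal.

The function $W_\lambda$ is bounded away from $0$ and $1$. For $(\lambda',e)$ near
$(\lambda,1/2)$, the hypergraphon $W_{\lambda'}+e-\frac12$ has densities
$(e,\,e^3-\frac18+t_{\lambda'})$, because $d=0$ for $f_{\lambda'}$. These
points fill a neighborhood of $(1/2,t)$, and the entropies of these
hypergraphons tend to $S(W_\lambda)$ at that point. By Theorems \ref{var} and
\ref{main}, maximizers at densities tending to $(1/2,t)$ must therefore converge
to $W_\lambda$. The laws of their link triangle densities converge too, so these laws cannot
all be supported on $M$ points.
\end{proof}

By the last part of Theorem \ref{var}, the order is visible in finite
3-graphs. In all but an exponentially small fraction of the large 3-graphs with densities close to
$(1/2,t_\lambda)$, the empirical distribution of the triangle densities of
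the links is close to the law given by \eqref{tau}.

\begin{cor}\label{transition}
There is a phase transition at $(1/2,1/8)$. The function $s(1/2,t)$ has
left derivative $8\lambda_c\approx16.13$ at $t=1/8$, and is not
differentiable there.
\end{cor}

\begin{proof}
By \eqref{formula}, the ratio $(\ln2-s(1/2,t_\lambda))/(\frac18-t_\lambda)$
tends to $24I(m)/m^3=8\lambda_c$ as $\lambda\downarrow\lambda_c$. Values of $t$
slightly above $1/8$ are attained with $e=1/2$, for instance by
$f=\eta\,(x+y+z-\frac32)$ with $\eta$ small. At those values
$s\le\ln2=s(1/2,1/8)$, so the right derivative cannot be positive.
\end{proof}

\section{Conclusion}

On the segment $e=1/2$, $t<1/8$, a typical graph sheds triangles by
splitting its vertices into two equal classes \cite{RS2}. We have solved
the corresponding problem for 3-graphs near $t=1/8$, and the same
bipartite structure appears there as the link of each hub. The difference
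is that a 3-graph can carry information on pairs of vertices at no cost in
entropy, to leading order. Each hub can therefore have its own bipartition,
and two hubs must then settle which of them controls the triples they share.
The function $\psi$ is convex, so entropy is largest when this control is
distributed as unequally as possible, that is, by a linear order. No finite set of
vertex classes can reproduce this.

Our proof does not give a numerical value for $t_1$, and we do not know
how far the formula \eqref{formula} continues to hold. We have also made no
claim about the grand canonical ensemble, since Theorem \ref{local} compares
only hypergraphons of nearly maximal entropy. Off the line $e=1/2$,
Corollary \ref{notmulti} shows that the number of podes is not locally
bounded near our segment. Whether it is infinite throughout a
two-dimensional region remains open.

\end{document}
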